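\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Perfect squared squares and rectangles of every size]
{Every large integer is the side of a perfect squared square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every sufficiently large integer $n$, the $n\times n$ square
can be cut into smaller squares whose sides are distinct integers. More
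generally, the $m\times n$ rectangle has such a dissection whenever
$n_0\le n\le m\le cn^2$, where $n_0$ and $c>0$ are absolute constants. This
range is best possible apart from the constants. In 1940, Sprague and Brooks,
Smith, Stone and Tutte showed that every rectangle of rational \emph{shape} can
be cut into unequal squares. Our theorem shows that the \emph{size} can be
prescribed too. The dissections have $O(m/n+\log n\,(\log\log n)^2)$ squares,
which for coprime $m$ and $n$ is optimal up to the factor $(\log\log n)^2$. The
proof uses a staircase dissection of a strip, governed by a second-order
difference equation. Random solutions give rectangles of coprime widths with
many dissections that share no size. Solutions that follow a multiplication map
modulo $M$ give strips that use a positive proportion of all available sizes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect dissections of prescribed size}
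A dissection of a rectangle into finitely many squares is \emph{perfect} if it
has at least two squares and no two of them are congruent. Dehn \cite{Dehn}
proved that a rectangle can be cut into squares only if its sides are
commensurable, and that the sides of the squares are then commensurable with
them. The first published perfect dissection of a square is due to Sprague
\cite{Sprague39}. Soon afterwards the possible shapes were determined.

\begin{theorem}[Sprague \cite{Sprague40}; Brooks--Smith--Stone--Tutte \cite{BSST}]
\label{thm:classical}
Every rectangle with commensurable sides has a perfect dissection.
\end{theorem}

Any dissection can be scaled so that the sides of its squares are integers with
no common factor. It is then called \emph{reduced}.
Theorem~\ref{thm:classical} does not control the size of the rectangle after
this scaling. It therefore leaves open the arithmetic form of the problem:
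\emph{for which integers $m$ and $n$ can the $m\times n$ rectangle be cut into
squares with distinct integer sides?}

For squares, individual sides are known from constructions and computer
searches. Duijvestijn's dissection into $21$ squares \cite{Duijvestijn} has side
$112$, and Gambini \cite{Gambini} found that the least possible side is $110$.
Each example gives all multiples of its side, but no finite list of examples can
give all large primes. We know of no earlier proof that all large sides occur.

\subsection{Main results}
We settle the problem for all large squares.

\begin{theorem}\label{thm:square}
For every sufficiently large integer $n$, the $n\times n$ square has a reduced
perfect dissection.
\end{theorem}

For rectangles there is an obstruction. If $n\le m$, the only available sides
are $1,\dots,n$, and comparing areas gives
\begin{equation}\label{eq:area}
m\le\tfrac16(n+1)(2n+1).
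\end{equation}
For large $n$, this condition is sufficient up to a constant factor.

\begin{theorem}\label{thm:rect}
There are absolute constants $c>0$ and $n_0$ such that, for all integers $m,n$
with
\[
n_0\le n\le m\le cn^2,
\]
the $m\times n$ rectangle has a reduced perfect dissection. It can be chosen to
have
\[
O\bigl(m/n+\log n\,(\log\log n)^2\bigr)
\]
squares.
\end{theorem}

Every dissection of this rectangle has at least $m/n$ squares. If
$\gcd(m,n)=1$, it also has at least $\log_2 n$ squares \cite{Kenyon}, even when
sizes may repeat.

Theorem~\ref{thm:square} is proved in
\S\S\ref{sec:prelim}--\ref{sec:bricks}. Section~\ref{sec:long} extends it to
Theorem~\ref{thm:rect}, and \S\ref{sec:open} lists what remains open.

\subsection{Where earlier methods stop, and the new ingredients}

\paragraph{What we borrow.}
The correspondence between squared rectangles and electrical networks
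\cite{BSST} lies behind all our dissections, although we verify them directly.
We use Kenyon's theorem \cite{Kenyon} that an integer rectangle can be cut into
few integer squares, with repetitions. We also use the familiar fact that large
rectangles can be assembled from bricks with suitably coprime sides; see Barnes
\cite{Barnes} for the general theory. Describing orbits by a forced second-order
difference equation is an idea known in dynamics, as the linear code of Percival
and Vivaldi \cite{PV}.

\paragraph{The obstruction.}
The classical way to remove a repeated square is to replace it by a perfect
squared square. This introduces denominators. Clearing them enlarges the
rectangle, which is harmless in Theorem~\ref{thm:classical} and not permitted
here. Long rectangles raise a second difficulty. When $m$ has order $n^2$, a
positive proportion of the sides $1,\dots,n$ must be used, whereas independent
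random choices begin to collide after about $\sqrt n$ squares.

\paragraph{The new ingredients.}
We first construct \emph{bricks}. These are rectangles with exponentially many
dissections, each into $O(t)$ squares, in which no size is ever repeated. Here
$t$ is a large parameter. The point is that the width of a brick can be made
indivisible by any prescribed prime. A large rectangle can then be cut into a
few integer enlargements of bricks, and their dissections can be chosen
greedily.

For long strips, we let the height of a step follow an orbit of
$x\mapsto gx\pmod M$. This cuts the strip into rectangles of boundedly many
types. Rectangles of one type are similar, and their scales are distinct but
nearly equal. It is then enough to dissect one model of each type, provided that
the sizes in the models are well separated.

\subsection{Scope}
The proofs use no machine computation, and their only substantial outside input
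is Kenyon's theorem. The constants are effective but very poor, and we do not
determine the finitely many exceptional sides. Our dissections are
\emph{compound}: they contain smaller squared rectangles.

\subsection{Relation to other work}
Conway \cite{Conway} and Trustrum \cite{Trustrum} showed that the least number of
squares in a reduced dissection of the $n\times n$ square has order $\log n$.
There, as in \cite{Kenyon}, sizes may repeat. Milla \cite{Milla} found the
smallest integer dissections in which equal squares are allowed but may not
share a full edge. Henle and Henle \cite{Henle} tiled the plane with one square
of each integer side. Their construction grows outwards, so it does not have to
fill a prescribed rectangle.

\section{Notation and the staircase}\label{sec:prelim}

A $w\times h$ rectangle has width $w$ and height $h$. The Fibonacci numbers are
$F_0=0$, $F_1=1$, $F_2=1,\dots$, and we put
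\[
H_t=F_{2t+2}.
\]
Then $H_t\le3^t$ and $\gcd(H_t,H_{t+1})=1$, and $H_t$ is odd exactly when
$3\nmid t+1$. Implied constants are absolute.

\begin{lemma}[staircase]\label{lem:stair}
Let $a_1,\dots,a_\ell\in(0,N)$, and put $a_0=a_1$ and $a_{\ell+1}=a_\ell$.
Suppose that $\lambda_i,\rho_i\ge0$ satisfy
\begin{equation}\label{eq:stair}
\lambda_i-\rho_i=a_{i+1}-2a_i+a_{i-1}\qquad(1\le i\le\ell).
\tag{$\star$}
\end{equation}
Then the rectangle of height $N$ and width $\sum_i\lambda_i$ can be cut into
\begin{itemize}[leftmargin=1.5em]
\item the \emph{lower} rectangles $\lambda_i\times a_i$, for $1\le i\le\ell$;
\item the \emph{upper} rectangles $\rho_i\times(N-a_i)$, for $1\le i\le\ell$;
\item the \emph{connecting} squares of side $|a_{i+1}-a_i|$, for $1\le i<\ell$.
\end{itemize}
Pieces of area zero are omitted.
\end{lemma}

\begin{proof}
Place the pieces from left to right. We show that before stage $i$ the covered
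region is
\[
[0,X]\times[0,a_i]\ \cup\ [0,Y]\times[a_i,N],\qquad X-Y=a_i-a_{i-1}.
\]
This holds for $i=1$ with $X=Y=0$. At stage $i$, append the lower and upper
rectangles, increasing $X$ by $\lambda_i$ and $Y$ by $\rho_i$. By
\eqref{eq:stair} we now have $X-Y=a_{i+1}-a_i$. If this is positive, add the
square $[Y,X]\times[a_i,a_{i+1}]$. If it is negative, add
$[X,Y]\times[a_{i+1},a_i]$. In each case the region has the required form for
$i+1$. After stage $\ell$ we have $X=Y=\sum_i\lambda_i$.
\end{proof}

\begin{lemma}[balanced splitting]\label{lem:split}
Let $B_1,\dots,B_J$ be positive integers with greatest common divisor $1$, and
let $L\ge\lcm(B_1,B_j)$ for all $j$. Every integer $n\ge2JL$ can be written as
$n_1+\dots+n_J$ with $B_j\mid n_j$ and $n_j\ge n/(2J)$ for all $j$.
\end{lemma}

\begin{proof}
By B\'ezout's identity, $n=\sum n_j$ for some integers $n_j$ with
$B_j\mid n_j$. For each $j\ge2$, transfer a multiple of $\lcm(B_1,B_j)$ between
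$n_1$ and $n_j$ so that $n/(2J)\le n_j\le n/J$. Then $n_1\ge n/J$.
\end{proof}

\begin{theorem}[Kenyon \cite{Kenyon}]\label{thm:kenyon}
There is an absolute constant $C$ such that, for all integers $1\le x\le y$, the
$x\times y$ rectangle can be cut into at most $y/x+C\log(2x)$ squares with
integer sides.
\end{theorem}

Kenyon states this for coprime $x$ and $y$; the general case follows by scaling.
We also use repeatedly that, for an integer $z\ge1$, every integer at least $z$
is a sum of integers in $[z,2z]$. Table~\ref{tab:notation} lists the main
symbols.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
symbol & meaning & defined \\
\midrule
$a_i$ & height of the $i$-th step & Lemma~\ref{lem:stair}\\
$\lambda_i,\rho_i$ & widths of the lower and upper rectangles & Lemma~\ref{lem:stair}\\
$H_t$ & $F_{2t+2}$, the height of blocks and bricks & \S\ref{sec:prelim}\\
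$W(\varepsilon)$ & width of the block with bit string $\varepsilon$ & \eqref{eq:width}\\
$g,M$ & multiplier and modulus of a long strip & Lemma~\ref{lem:strip}\\
$Q$ & precision: scales of one type agree up to $1+O(1/Q)$ & Lemma~\ref{lem:strip}\\
\bottomrule
\end{tabular}
\caption{Main symbols.}
\label{tab:notation}
\end{table}

\section{The skeleton of the proof}\label{sec:skeleton}

\begin{definition}
A \emph{$t$-brick} is a $W\times H_t$ rectangle, with $W$ an integer and
$H_t/2\le W\le200tH_t$, together with $\lceil2^{t/20}\rceil$ dissections of it
into squares with integer sides. Each dissection has at most $500t$ squares, and
the sides of all the squares in all these dissections are distinct.
\end{definition}

\begin{lemma}[bricks]\label{lem:brick}
Let $t$ be sufficiently large, with $H_t$ odd. For every prime $p$ there is a
$t$-brick whose width is not divisible by $p$.
\end{lemma}

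The threshold for $t$ does not depend on $p$. We postpone the proof to
\S\S\ref{sec:blocks}--\ref{sec:bricks} and first draw the consequences. The
weights in the next statement are needed only in \S\ref{sec:long}.

\begin{proposition}[separated dissections]\label{prop:sep}
There is an absolute constant $C_0$ with the following property. Let $t$ be a
sufficiently large multiple of $3$. Take $R$ rectangles with integer sides in
$[10^t,Z]$, each with aspect ratio at most $2$, and give each of them a positive
real weight. Put
\[
D=C_0t^2(t^2+\log Z),
\]
and suppose that $RD\le2^{t/20}$. Then each rectangle can be cut into at most $D$
squares with integer sides so that the following holds. If the side of every
square is multiplied by the weight of its rectangle, then any two of the
resulting numbers differ by a factor of at least $1+4^{-t}$.
\end{proposition}

\begin{proof}
\emph{Step 1 (coprime bricks).} Let $t'\in\{t,t+1\}$, so that $H_{t'}$ is odd.
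Take one $t'$-brick, of width $W_1$. For each prime $p\mid W_1$, take another
whose width is not divisible by $p$. This gives $J\le1+\log_2W_1=O(t)$ bricks of
height $H_{t'}$ whose widths have greatest common divisor $1$.

\emph{Step 2 (cutting into enlarged bricks).} Consider one of the rectangles,
say $w\times h$. By Lemma~\ref{lem:split}, cut it into two horizontal layers of
height at least $h/4$, with heights divisible by $H_t$ and $H_{t+1}$
respectively. By the same lemma, cut each layer vertically, using the widths
from Step~1. The lemma applies because in both cases $2JL=O(t^39^t)$, which is
less than $10^t$.

We obtain $O(t)$ parts. Each has the form $xW\times yH$, where $W\times H$ is a
brick and $x,y$ are integers with
\[
w/(2J)\le xW\le w,\qquad h/4\le yH\le h.
\]
Since $\tfrac12\le W/H\le200(t+1)$, both $x/y$ and $y/x$ are $O(t^2)$. By
Theorem~\ref{thm:kenyon}, the $x\times y$ rectangle can be cut into
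$O(t^2+\log Z)$ integer squares. Stretch this dissection by $W$ horizontally and
by $H$ vertically. A square of side $k$ becomes the enlarged brick
$kW\times kH$. Any choice of dissections for the enlarged bricks now gives at
most $D$ squares in the rectangle, if $C_0$ is large enough.

\emph{Step 3 (greedy choice).} Call two positive numbers \emph{close} if they
differ by a factor less than $1+4^{-t}$. Treat the enlarged bricks of all $R$
rectangles one at a time. Suppose that the current one has enlargement factor
$k$ and lies in a rectangle of weight $\theta$.

The sides $e$ that occur in the dissections of the brick are distinct integers
not exceeding $3^{t+1}$. Any two of them differ by a factor of at least
$1+3^{-t-1}>(1+4^{-t})^2$. Hence each weighted side chosen earlier is close to at
most one of the numbers $\theta ke$, and rules out at most one dissection. Fewer
than $RD\le2^{t/20}$ sides were chosen earlier, so some dissection remains. Its
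own weighted sides are not close to one another, and we choose it.
\end{proof}

\begin{corollary}\label{cor:many}
Let $z$ be a sufficiently large integer, let $1\le R\le z^{1/90}$, and put
$\tau=\log(R\log z)$. Any $R$ rectangles with integer sides in $[z,2z]$ can be
cut into a total of $O(R\tau^2(\tau^2+\log z))$ squares whose sides are distinct
integers.
\end{corollary}

\begin{proof}
Let $t$ be the least multiple of $3$ with $2^{t/20}\ge R(\log z)^5$. Then
$t=O(\tau)=O(\log z)$. With $Z=2z$ we have $D=O((\log z)^4)$, so
$RD\le2^{t/20}$. As $20\log_210<67$, we also have
$10^t\le1000\,(R(\log z)^5)^{67}\le z$. Apply Proposition~\ref{prop:sep} with all
weights equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}, assuming Lemma~\ref{lem:brick}]
Cut the square into three vertical slabs, two of which have widths
$\lfloor n/3\rfloor$ and $\lfloor n/3\rfloor+1$. Cut the slabs into $O(1)$
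rectangles with integer sides in $[z,2z]$, where $z=\lfloor n/4\rfloor$, and
apply Corollary~\ref{cor:many}. The resulting dissection is perfect. A common
divisor of the sides of its squares divides the width of every slab, so the
dissection is reduced.
\end{proof}

\section{Random blocks}\label{sec:blocks}

\subsection{A squared rectangle for each bit string}
Write $H=H_t$. Let $T$ be the $t\times t$ tridiagonal matrix with diagonal
entries $3$ and adjacent entries $-1$. The sequence $\psi(i)=F_{2i}$ satisfies
\begin{equation}\label{eq:rec}
\psi(i+1)=3\psi(i)-\psi(i-1),
\end{equation}
with $\psi(0)=0$ and $\psi(1)=1$. Hence $\det T=\psi(t+1)=H$, and the adjugate
$G=HT^{-1}$ is the symmetric matrix with positive integer entries
\begin{equation}\label{eq:green}
G_{ij}=\psi(i)\,\psi(t+1-j)\qquad(i\le j).
\end{equation}

Given $\varepsilon=(\varepsilon_2,\dots,\varepsilon_{t-1})\in\{0,1\}^{t-2}$, put
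\[
b=(1,\varepsilon_2,\dots,\varepsilon_{t-1},1),\qquad
b'=(1,1-\varepsilon_2,\dots,1-\varepsilon_{t-1},1),\qquad a=Gb.
\]
If $\one$ is the all-ones vector, then $T\one=b+b'$, so $H\one-a=Gb'$. Thus the
$a_i$ are integers with $0<a_i<H$. Put $\lambda_i=b_i'a_i$ and
$\rho_i=b_i(H-a_i)$. Since $Ta=Hb$,
\[
\lambda_i-\rho_i=(b_i+b_i')a_i-(Ta)_i=a_{i+1}-2a_i+a_{i-1}.
\]
This includes $i=1$ and $i=t$, with the conventions $a_0=a_1$ and $a_{t+1}=a_t$.

Lemma~\ref{lem:stair} therefore applies with $N=H$, and all its pieces are
squares. We call the resulting dissection the \emph{block} of $\varepsilon$. It
has at most $2t+1$ squares, and its width is
\begin{equation}\label{eq:width}
W(\varepsilon)=b'\cdot a=(T\one-b)\cdot Gb=H\sum_ib_i-\sum_{i,j}G_{ij}b_ib_j.
\end{equation}
Clearly $W(\varepsilon)\le tH$. The block contains squares of sides $a_1$ and
$H-a_1$, so $W(\varepsilon)\ge H/2$. In the language of \cite{BSST}, its network
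is a path whose inner vertices are each joined to one pole, and whose ends are
joined to both. Figure~\ref{fig:block} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.04cm,y=0.04cm,font=\tiny]
\foreach \x/\y/\s in {0/0/77,0/77/67,67/77/10,67/87/57,77/40/47,77/0/40,117/33/7,117/0/33,124/33/26,150/0/59,124/59/85}{
  \draw (\x,\y) rectangle ({\x+\s},{\y+\s});
  \node at ({\x+\s/2},{\y+\s/2}) {$\s$};
}
\end{tikzpicture}
\caption{The block for $t=5$ and $\varepsilon=(1,0,0)$. Here $H=144$,
$a=(77,87,40,33,59)$ and $W=209$.}
\label{fig:block}
\end{figure}

\subsection{No size is likely}
From now on $\varepsilon$ is uniformly random. Let $e_1,\dots,e_t$ be the
standard basis of $\Z^t$, and put
\[
\mathcal E=\{e_i:1\le i\le t\}\cup\{e_{i+1}-e_i:1\le i<t\}.
\]

\begin{lemma}\label{lem:anti}
Let $t\ge30$. Let $v$ be an element of $\mathcal E$, or the sum or difference of
two distinct elements of $\mathcal E$. Then
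$\Pr(v\cdot a=y)\le2^{-t/10}$ for every real $y$.
\end{lemma}

\begin{proof}
We have $v\cdot a=f\cdot b$, where $f=Gv$. Each of the one or two elements that
make up $v$ is supported on at most two consecutive indices. Hence there is an
interval $I\subseteq[2,t-1]$ of at least $(t-6)/3$ integers that avoids their
supports. Each of these elements lies wholly to the left or wholly to the right
of $I$. By \eqref{eq:green}, for $j\in I$,
\[
f_j=\alpha\,\psi(t+1-j)+\beta\,\psi(j),\qquad
\alpha=\sum_{i<\min I}v_i\psi(i),\qquad
\beta=\sum_{i>\max I}v_i\psi(t+1-i).
\]
The scalar products of $e_i$ and $e_{i+1}-e_i$ with $\psi$ are $F_{2i}$ and
$F_{2i+1}$. The elements of $\mathcal E$ thus give the distinct positive numbers
$F_2,F_3,\dots,F_{2t}$. So $\alpha\ne0$ if at least one element lies to the left
of $I$. By symmetry, $\beta\ne0$ if at least one lies to the right.

The solutions $\psi(j)$ and $\psi(t+1-j)$ of \eqref{eq:rec} are linearly
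independent. Hence $f$ agrees on $I$ with a nonzero solution of \eqref{eq:rec},
and no two consecutive values of $f$ on $I$ are both zero.

Take two consecutive indices $j,j+1$ in the middle of $I$. Reversing the
direction if necessary, assume that $|f_{j+1}|\ge|f_j|$. Then $f_{j+1}\ne0$ and
\[
|f_{j+2}|\ge3|f_{j+1}|-|f_j|\ge2|f_{j+1}|,
\]
and this doubling continues to the end of $I$. We obtain at least
$|I|/2-1\ge t/10$ coefficients of $f$ whose subset sums are all distinct. Once
the other bits are fixed, at most one choice of the corresponding bits gives
$f\cdot b=y$.
\end{proof}

\begin{corollary}\label{cor:spread}
A given integer is the side of a square in the random block with probability
$O(t2^{-t/10})$. The block is perfect with probability $1-O(t^22^{-t/10})$.
\end{corollary}

\begin{proof}
Every side is one of the expressions $a_i$, $H-a_i$ and $\pm(a_{i+1}-a_i)$. The
first claim follows from Lemma~\ref{lem:anti} and a union bound. Suppose that two
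squares have the same side. Then either $a_1$ or $a_t$ equals $H/2$, or
$v\cdot a\in\{0,\pm H\}$ for a sum or difference $v$ of two distinct elements of
$\mathcal E$. There are $O(t^2)$ such equations.
\end{proof}

\subsection{No prime divides most widths}

\begin{lemma}\label{lem:unit}
Let $t\ge6$, with $H_t$ odd. For every prime $p$ we have
$\Pr(p\nmid W(\varepsilon))\ge\frac14$.
\end{lemma}

\begin{proof}
Using $\varepsilon_i^2=\varepsilon_i$, regard \eqref{eq:width} as a multilinear
polynomial in $\varepsilon$ of degree at most $2$. The coefficients of
$\varepsilon_2\varepsilon_{t-1}$ and $\varepsilon_3\varepsilon_{t-2}$ are
$-2\psi(2)^2=-18$ and $-2\psi(3)^2=-128$. The coefficient of $\varepsilon_3$ is
$H-G_{33}-2G_{13}-2G_{3t}$, which is odd because $G_{33}=8\psi(t-2)$. So the
polynomial is nonzero modulo every prime $p$.

Choose a monomial of largest degree whose coefficient is nonzero modulo $p$.
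However the variables outside this monomial are fixed, what remains is a nonzero
multilinear polynomial over $\Z/p\Z$ in at most two variables. It is nonzero for
at least one assignment of $0$s and $1$s to those variables.
\end{proof}

\section{From blocks to bricks}\label{sec:bricks}

We cannot expect many blocks to have the same width, because there are $2^{t-2}$
blocks and their widths are of size about $2.6^t$. We place a bounded number of
blocks side by side instead. The number is chosen so that prescribing the total
width has little effect on any two of the blocks.

\begin{proof}[Proof of Lemma~\ref{lem:brick}]
\emph{Step 1 (fixing the residue).} By Corollary~\ref{cor:spread} and
Lemma~\ref{lem:unit}, at least a fifth of all strings $\varepsilon$ give a
perfect block with $p\nmid W(\varepsilon)$. Put
$p'=\max\{1,\lfloor(p-1)/200\rfloor\}$, so that $p'/(p-1)\ge1/400$. Averaging
over the units modulo $p$, we find a unit $u$ and a set $\Omega$ containing at
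least $1/2000$ of all strings, such that every $\varepsilon\in\Omega$ gives a
perfect block and
\[
uW(\varepsilon)\bmod p\in\{1,\dots,p'\}.
\]
If $s\le200$ and $p\nmid s$, then no sum of $s$ widths from $\Omega$ is divisible
by $p$. Indeed, for $p>200$ the $s$ residues have sum in $[1,p-1]$, and for
$p\le200$ they have sum $s$.

\emph{Step 2 (choosing the number of blocks).} Choose blocks independently and
uniformly from $\Omega$. Let $S_s$ be the total width of the first $s$ of them,
and put
\[
\pi_s=\max_w\Pr(S_s=w).
\]
Then $\pi_0=1$, and $\pi_s$ is nonincreasing by independence. The variable
$S_{200}$ takes at most $200tH_t\le4^t$ values. Therefore
\[
\prod_{s=2}^{200}\frac{\pi_s}{\pi_{s-2}}
=\frac{\pi_{199}\pi_{200}}{\pi_0\pi_1}\ge16^{-t}.
\]
Every factor is at most $1$, and at least $99$ of the indices are not divisible
by $p$. So there is an $s\in[2,200]$ with $p\nmid s$ and
\begin{equation}\label{eq:mode}
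\pi_s\ge2^{-4t/99}\pi_{s-2}.
\end{equation}
Choose $W$ with $\Pr(S_s=W)=\pi_s$. Then $p\nmid W$ by Step~1, and
$H_t/2\le W\le200tH_t$.

\emph{Step 3 (finding disjoint dissections).} Any $s$ blocks of total width $W$,
placed side by side, cut the $W\times H_t$ rectangle into at most $500t$ squares.
Suppose that we have chosen fewer than $2^{t/20}$ such dissections, with all
sides distinct. Let $U$ be the set of sides used, so that $|U|\le500t\,2^{t/20}$.

For $s$ random blocks from $\Omega$, consider the following $O(1)$ bad events:
block $i$ has a side in $U$, or blocks $i\ne j$ have a side in common. Since
$\Omega$ has density at least $1/2000$, Corollary~\ref{cor:spread} shows that each
bad event $E$ satisfies
\[
\Pr(E)=O\bigl((|U|+t)\,t\,2^{-t/10}\bigr)=O(t^22^{-t/20}).
\]
The event $E$ depends on at most two blocks. Conditioning on two blocks that
determine it, and using \eqref{eq:mode}, we get
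\[
\Pr(E\text{ and }S_s=W)\le\Pr(E)\,\pi_{s-2}
=O\bigl(t^22^{-t/20+4t/99}\bigr)\,\pi_s.
\]
This is $o(\pi_s)$, uniformly in $p$, because $4/99<1/20$. Hence some $s$ blocks
have total width $W$ and avoid every bad event. Each of them is perfect, so
together they give a further dissection with distinct sides, none of them in $U$.
We continue until there are $\lceil2^{t/20}\rceil$ dissections.
\end{proof}

This completes the proof of Theorem~\ref{thm:square}.

\section{Long rectangles}\label{sec:long}

Corollary~\ref{cor:many} handles rectangles only up to a width of about
$n^{1+1/90}$. To reach $cn^2$, we fill almost all of the rectangle by another
method, and apply the corollary to the few pieces left over.

\subsection{A strip driven by multiplication modulo \texorpdfstring{$M$}{M}}
Fix $g$ and $M$. In a sequence $x_1,x_2,\dots$ of integers, call $i$ a
\emph{break} if $x_{i+1}\not\equiv gx_i\pmod M$.

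\begin{lemma}[one strip]\label{lem:strip}
Let $g\ge11$, $Q\ge100g$ and $M\ge1$ be integers, and put $A=gQ$ and $N=AQM$. Let
$w\ge2N$ be an integer. Suppose that there is a sequence of $\lceil4w/N\rceil$
distinct integers $x_i\in[0,M)$ with at most $\beta$ breaks. Then the $w\times N$
rectangle can be cut into $O(w/N)$ \emph{regular} rectangles and at most
$5\beta+4$ \emph{leftover} rectangles, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The leftover rectangles have integer sides in $[N/4,(g+3)N]$.
\item The regular rectangles fall into at most $5g^2$ types. Each type has a
\emph{model}, which is a rectangle of height $A$ and integer width in $[A,gA]$,
and a \emph{nominal scale} $\theta>0$.
\item The rectangles of one type are enlargements of its model by distinct
integer factors. These factors are at least $QM/4$, and they lie between
$(1-4/Q)\theta$ and $(1+4/Q)\theta$.
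\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1 (the heights).} Let $k=\lfloor Q/3\rfloor$. Put $k_i=k$ for odd $i$
and $k_i=2k$ for even $i$, and define
\[
u_i=k_iM+x_i,\qquad a_i=Au_i,\qquad a_0=a_1.
\]
Since $Q\ge1100$, we have $0.33\,Q\le k-1<k\le Q/3$. Thus each of
\begin{equation}\label{eq:scales}
u_i,\qquad QM-u_i,\qquad|u_{i+1}-u_i|
\end{equation}
is at least $QM/4$.

\emph{Step 2 (the widths).} For now, leave aside the last index of the sequence.
Call $i$ \emph{regular} if $i>1$ and neither $i-1$ nor $i$ is a break. For such
$i$ there are digits $d,d'\in\{0,\dots,g-1\}$ with
\[
x_{i+1}=gx_i-dM,\qquad x_i=gx_{i-1}-d'M.
\]
Put $\kappa=g+1/g-2$, so that $9<\kappa<g$. Since $k_{i-1}=k_{i+1}$,
\begin{align*}
u_{i+1}-2u_i+u_{i-1}
&=2(k_{i+1}-k_i)M+\kappa x_i-(d-d'/g)M\\
&=\mu u_i-\nu\,(QM-u_i),
\end{align*}
where
\[
\nu=\frac{\kappa k_i+2(k_i-k_{i+1})+d-d'/g}{Q},\qquad\mu=\kappa-\nu.
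\]
Both $A\mu$ and $A\nu$ are integers, and they depend only on $d$, $d'$ and the
parity of $i$. The number $\nu$ is within $0.01$ of $(\kappa-2)k/Q$ for odd $i$,
and within $0.01$ of $(2\kappa+2)k/Q$ for even $i$. In both cases
$1\le\nu\le\kappa-1$, so $\mu,\nu\in[1,g]$. Define
\[
(\lambda_i,\rho_i)=
\begin{cases}
\bigl(\mu a_i,\ \nu(N-a_i)\bigr)&\text{if $i$ is regular},\\
\bigl(3N+a_{i+1}-2a_i+a_{i-1},\ 3N\bigr)&\text{otherwise}.
\end{cases}
\]
These are integers in $[N/4,gN]$, and they satisfy \eqref{eq:stair}.

\emph{Step 3 (stopping).} The widths $\lambda_i$ just defined have sum at least
$w-N/4$. Let $\ell\ge1$ be the first index with $\sum_{i\le\ell}\lambda_i>w-2N$.
Redefine
\[
a_{\ell+1}=a_\ell,\qquad\lambda_\ell=w-\sum_{i<\ell}\lambda_i,\qquad
\rho_\ell=\lambda_\ell+a_\ell-a_{\ell-1}.
\]
Then $\lambda_\ell,\rho_\ell\in[N,(g+3)N]$, and \eqref{eq:stair} holds for
$1\le i\le\ell$. Lemma~\ref{lem:stair} gives a dissection of the $w\times N$
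rectangle.

The leftover pieces are the connecting squares at the breaks, and the lower and
upper rectangles at $\ell$ and at the indices that are not regular. There are at
most $\beta+2(2\beta+2)$ of them, and they satisfy (i).

\emph{Step 4 (the types).} Classify the remaining pieces as follows.
\begin{center}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
piece & type determined by & model & factor & nominal scale\\
\midrule
lower & $d$, $d'$, parity of $i$ & $A\mu\times A$ & $u_i$ & $k_iM$\\
upper & $d$, $d'$, parity of $i$ & $A\nu\times A$ & $QM-u_i$ & $(Q-k_i)M$\\
connecting & $d$, parity of $i$ & $A\times A$ & $|u_{i+1}-u_i|$ & $kM$\\
\bottomrule
\end{tabular}
\end{center}
In the last row, $d$ is defined because $i$ is not a break. There are at most
$4g^2+2g$ types, which gives (ii). The factors are the numbers \eqref{eq:scales}.
Each differs by less than $M$ from its nominal scale, and each nominal scale is
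at least $QM/4$.

It remains to see that the factors within a type are distinct. For lower and
upper rectangles this holds because the $x_i$ are distinct. For a connecting
square the factor is
\[
kM\pm\bigl((g-1)x_i-dM\bigr),
\]
where $d$ and the sign are fixed by the type. This is again an injective function
of $x_i$.
\end{proof}

\subsection{Choosing strips with long orbits}
Lemma~\ref{lem:strip} is useful when there are few breaks, so we want $g$ to have
large order modulo $M$. We arrange this by cutting the rectangle lengthwise into
$r=100$ strips. Fix $2r$ distinct primes
\[
g_1,\dots,g_r,\ p_1,\dots,p_r\ \ge\ 11.
\]

\begin{lemma}\label{lem:heights}
For each $j$, fix a power $Q_j$ of $g_j$. There is $\eta>0$, depending only on
these choices, such that every large $n$ can be written as
\[
n=N_1+\dots+N_r,\qquad N_j=g_jQ_j^2M_j\ge\frac n{4r},\qquad M_j\in\Z,
\]
with the following property. For each $j$, the map $x\mapsto g_jx$ permutes
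$\Z/M_j\Z$, and at least $\eta n$ residues lie on cycles of length at least
$\eta n^{0.99}$.
\end{lemma}

\begin{proof}
Put $\Lambda=\prod_jg_jQ_j^2$. Let $q_j$ be the largest power of $p_j$ not
exceeding $(n/(4r^2\Lambda))^{1/r}$, and put
\[
P=q_1\cdots q_r,\qquad B_j=g_jQ_j^2\,P/q_j,\qquad L=\Lambda P\le\frac n{4r^2}.
\]
Each $B_j$ divides $L$. The $B_j$ have greatest common divisor $1$, because
$p_j\nmid B_j$ and $g_j$ divides only $B_j$. By Lemma~\ref{lem:split}, we have
$n=\sum n_j$ with $B_j\mid n_j$ and $n_j\ge n/(2r)$.

We take $N_j=n_j+y_jL$, where $\sum y_j=0$ and the $y_j$ are chosen so that
$g_j\nmid N_j/B_j$. Since $g_j\nmid L/B_j$, this requirement excludes exactly one
residue class of $y_j$ modulo $g_j$. For $j\le r-2$, choose an allowed
$y_j\in\{0,1\}$. Then choose $y_{r-1}\in\{0,1,2\}$ so that both it and
$y_r=-\sum_{j<r}y_j$ are allowed. We have $|y_j|\le r$, so $N_j\ge n/(4r)$. The
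integer $M_j=N_j/(g_jQ_j^2)$ is a multiple of $P/q_j$ and is coprime to $g_j$.

Consider the residues $x$ modulo $M_j$ that are coprime to $P/q_j$. There are at
least $M_j\prod_i(1-1/p_i)$ of them, which is at least a constant multiple of
$n$. If such an $x$ lies on a cycle of length $h$, then
$g_j^h\equiv1\pmod{q_i}$ for every $i\ne j$. Write $v_p$ for the $p$-adic
valuation. By the lifting-the-exponent formula,
\[
v_{p_i}(q_i)\le v_{p_i}\bigl(g_j^{(p_i-1)h}-1\bigr)
=v_{p_i}\bigl(g_j^{p_i-1}-1\bigr)+v_{p_i}(h).
\]
The first term on the right does not depend on $n$. So $h$ is at least a constant
multiple of $P/q_j$, and hence at least a constant multiple of
$n^{1-1/r}=n^{0.99}$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
\emph{Step 1 (constants).} Put $g=\max_jg_j$ and $R_0=5rg^3$. Let $Q\ge100g$ be a
large integer, and let $t$ be the least multiple of $3$ with
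$2^{t/20}\ge(\log Q)^2$. Then $t\to\infty$ and $t=O(\log\log Q)$ as $Q\to\infty$.
We can therefore fix $Q$ so large that $t$ is large enough for
Proposition~\ref{prop:sep}, and
\begin{equation}\label{eq:Q}
10^t\le Q,\qquad 4^{-t}\ge\frac{10}Q,\qquad
R_0\,C_0t^2\bigl(t^2+\log(2g^2Q)\bigr)\le2^{t/20}.
\end{equation}
Let $Q_j$ be the power of $g_j$ in $[Q,g_jQ)$, and put $A_j=g_jQ_j$. All these
numbers are absolute constants, and so is the $\eta$ of Lemma~\ref{lem:heights}.
Put $c=\eta/(20r)$. Let $n$ be large, and let $n\le m\le cn^2$.

\emph{Step 2 (the strips).} Cut off two vertical slabs of widths
$\lfloor n/3\rfloor$ and $\lfloor n/3\rfloor+1$. As before, they ensure that the
final dissection is reduced. The remaining rectangle has width $w\ge n/4$. If
$w<2n$, we finish by Corollary~\ref{cor:many}, exactly as in the proof of
Theorem~\ref{thm:square}. So assume that $w\ge2n$.

Cut the $w\times n$ rectangle into horizontal strips, with the heights $N_j$
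given by Lemma~\ref{lem:heights}. For strip $j$, list the long cycles of
$x\mapsto g_jx$ one after another, each in its cyclic order. The list has at
least $\eta n$ terms, whereas
\[
\lceil4w/N_j\rceil\le16rm/n+1\le\eta n.
\]
Keep its first $\lceil4w/N_j\rceil$ terms. They are distinct, and a break occurs
only at the end of a cycle, so there are $O(m/n^{1.99})$ breaks. Apply
Lemma~\ref{lem:strip} to each strip, with parameters $g_j,Q_j,M_j$.

\emph{Step 3 (the regular rectangles).} Cut each model from strip $j$ into at
most $g$ rectangles of height $A_j$ and integer width in $[A_j,2A_j]$. Give each
of them, as its weight, the nominal scale of its type. Over all strips and types
this gives at most $R_0$ rectangles, with sides in $[Q,2g^2Q]$. By \eqref{eq:Q},
Proposition~\ref{prop:sep} applies to all of them at once. It cuts each model
into $O(1)$ integer squares, in such a way that any two weighted sides differ by
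a factor of at least $1+10/Q$.

Dissect each regular rectangle by enlarging the dissection of its model. Every
resulting square has side $ue$, where $e$ is the side of a square in the model
and $u$ is the enlargement factor. Consider two different resulting squares, with
sides $ue$ and $u'e'$.

If they come from the same square of the same model, then $e=e'$, and $u\ne u'$
by Lemma~\ref{lem:strip}(iii). Otherwise, let $\theta$ and $\theta'$ be their
nominal scales. We may assume that $\theta'e'\ge(1+10/Q)\theta e$. Since every
$Q_j$ is at least $Q$,
\[
\frac{u'e'}{ue}\ge\frac{1-4/Q}{1+4/Q}\Bigl(1+\frac{10}Q\Bigr)>1.
\]
Thus the regular rectangles are cut into $O(m/n)$ squares with distinct integer
sides.

\emph{Step 4 (the leftover rectangles).} Count the two slabs as leftover
rectangles too. By Lemma~\ref{lem:strip}, there is an absolute constant $c_1>0$
such that all squares from Step~3, and all leftover rectangles, have sides at
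least $c_1n$. The leftover sides are also $O(n)$. Put $z=\lfloor c_1n/3\rfloor$,
and cut each leftover rectangle into $O(1)$ rectangles with integer sides in
$[z,2z]$. Their total number is
\[
R=O(1+m/n^{1.99})=O(n^{0.01}),
\]
which is at most $z^{1/90}$. Corollary~\ref{cor:many} cuts them into squares with
distinct integer sides. These sides are at most $2z<c_1n$, so none of them
occurred in Step~3. The whole dissection is therefore perfect.

\emph{Step 5 (counting).} If $m\le n^{1.99}$, then $R=O(1)$, and Step~4 uses
$O(\log n\,(\log\log n)^2)$ squares. Otherwise it uses
$O(R(\log n)^4)=O(m/n)$ squares. Together with Step~3, this gives the stated
bound.
\end{proof}

\section{Scope and open problems}\label{sec:open}

\subsection{Scope}
For large $n$, the $m\times n$ rectangle has a perfect dissection into integer
squares when $n\le m\le cn^2$, and has none when \eqref{eq:area} fails. We do not
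locate the transition more precisely than up to a constant factor.

Area is not the only obstruction. Squares of side greater than $n/2$ have
horizontal projections with disjoint interiors, so their sides add up to at most
$m$. For these squares, write $k^2=k(k-\frac23n)+\frac23nk$. Comparing areas
gives
\[
mn\le\sum_{1\le k\le n/2}k^2+\sum_{2n/3<k\le n}k\bigl(k-\tfrac23n\bigr)+\tfrac23nm
=\Bigl(\frac1{24}+\frac4{81}\Bigr)n^3+\tfrac23nm+O(n^2).
\]
Hence $m\le\frac{59}{216}n^2+O(n)$, which improves the leading constant
$\frac13$ in \eqref{eq:area}.

\subsection{Open problems}

\begin{question}
What is the supremum of the constants $c$ such that, for all large $n$, every
$m\times n$ rectangle with $n\le m\le cn^2$ has a perfect dissection into integer
squares? It lies in $(0,\frac{59}{216}]$.
\end{question}

\begin{question}
Does the $n\times n$ square have a reduced perfect dissection into $O(\log n)$
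squares for every large $n$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:square} hold for \emph{simple} dissections, in which no
proper subset of two or more squares forms a rectangle?
\end{question}

\end{document}
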